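# Guarantees for worst-case data dropping: when greedy is exact, and when nothing efficient works

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data analyst who tries to overturn a conclusion by dropping a few data points, and does not succeed, might worry that a better search would have. For ordinary least squares (OLS), exact search is intractable in the worst case. Huang et al. (2024) found that one simple approximation, Greedy One-Exact, survived all of their realistic tests. We analyze this method when a small fraction $\alpha$ of $N$ independent, light-tailed points in dimension $P$ is dropped. Up to logarithmic factors, we find three regimes. When $\alpha^2P\ll1$, Greedy One-Exact returns *exactly* the worst-case subset, with high probability. When $\alpha P\ll\sqrt N$, greedy search and one re-ranking step come within *one data point* of the worst case. In both regimes, a polynomial-time certificate, valid for every data set, proves the claim. When $\alpha P\gg\sqrt N$, we exhibit a mixture of two Gaussian populations on which every polynomial-time method fails, assuming hardness of a planted sparse vector problem. We prove that hardness for low-degree polynomial tests.

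## 1 Introduction

Suppose an economist regresses household profit on access to a loan program, along with many controls, and finds a positive effect. Before recommending the program, she might check whether removing a small fraction of the households can make the effect negative (Broderick et al., 2020). If a search turns up such households, she can confirm the finding by refitting. If it does not, she has learned little unless she knows that the search is reliable.

Under the exponential time hypothesis, exact search takes time $N^{\Omega(P)}$ in the worst case (Moitra and Rohatgi, 2023), so analysts use approximations. Huang et al. (2024) showed that most of these can miss non-robustness in simple, realistic data. The exception was Greedy One-Exact (Kuschnig et al., 2021), which repeatedly drops the single most influential point and refits. They could make it fail only adversarially, and they recommend it. Their study leaves open whether greedy search really finds the worst case in natural data, whether an analyst can verify that it has, and whether it has any natural failure mode.

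In the present work, we address all three questions. We drop $k=\alpha N$ points, where $\alpha$ and $P/N$ are smaller than a fixed negative power of $\log N$. Ignoring logarithmic factors, our results are as follows.

| Regime | Result |
|---|---|
| $\alpha^2P\ll1$ | Greedy One-Exact finds the worst-case subset exactly, and we certify it (Theorems 4.1 and 4.2). |
| $\alpha P\ll\sqrt N$ | We either certify that no $k$ points change the sign, or return $k+1$ points that do (Theorem 4.2). |
| $\alpha P\gg\sqrt N$ | Under a hardness hypothesis, no efficient method can tell whether it takes at most $k$ points or more than a constant fraction of the data to change the sign (Corollary 5.3). |

So at $\alpha P\approx\sqrt N$, what can be verified efficiently falls from an essentially exact answer to almost nothing.

The closest earlier guarantee is that of Rubinstein and Hopkins (2025). For $\alpha$ below $\min(P^{-1/2},N/P^2)$, they certify the worst-case change up to a factor $1+\tilde O(P/N+\alpha\sqrt P)$. That gap can correspond to polynomially many data points. Under our assumptions, we close the gap to zero throughout their range, and we keep it below one point up to the threshold. Their theorem allows heavier-tailed covariates than ours, while ours allows more general noise. Appendix A discusses further related work.

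Our main idea is to study the unknown optimal subset directly. The worst-case change is a convex function of the responses. Integration by parts bounds its curvature, and this shows that few points are nearly indifferent between being dropped and being kept. That margin outweighs the interactions between points. It both keeps greedy search on course and supplies the certificate.

## 2 Setup

We observe $(x_n,y_n)\in\mathbb R^P\times\mathbb R$ for $n\in[N]$, with a full-rank design matrix $\mathbf X$. Let $\hat\theta$ be the OLS estimate, and let $\hat\theta_{-T}$ be the estimate after dropping $T\subset[N]$. We assume $\hat\theta_p>0$ and ask whether this sign can change. For an integer $1\le k\le N/2$, put $\alpha=k/N$ and
$$\Delta(T)=\hat\theta_p-\hat\theta_{-T,p},\qquad \Delta^*=\max_{|T|\le k}\Delta(T).$$
The maximum is over sets that leave a full-rank design; under our assumptions all of them do, with high probability. The value $\Delta^*$ is the *Maximum Influence Perturbation*, and a maximizer $T^*$ is a *Most Influential Set*.

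Our certificate is valid for arbitrary data. Our accuracy guarantees concern i.i.d. data. Let $\Sigma=\mathbb E\,xx^\top$ and $z=\Sigma^{-1/2}x$. Let $\theta^*$ be the population least squares coefficient, and let $\varepsilon=(y-x^\top\theta^*)/\sigma_\varepsilon$ for some scale $\sigma_\varepsilon>0$. For a fixed constant $L$, we use the following assumptions.

- **(A1)** $\|v^\top z\|_{\psi_2}\le L$ for every unit vector $v$.
- **(A2)** Given $x$, we have $\mathbb E[e^{|\varepsilon|/L}\mid x]\le2$, and $\varepsilon$ has a positive, locally Lipschitz density $f_x$ with $|(\log f_x)'(t)|\le L(1+|t|)$ almost everywhere.
- **(A3)** $\operatorname{Var}(z^\top Mz)\le L\|M\|_F^2$ for every matrix $M$.

Assumptions (A1) and (A3) hold for Gaussian covariates, and for invertible linear images of independent standardized subgaussian coordinates, with or without an intercept. The matrix $\Sigma$ is unknown and may be arbitrarily ill-conditioned. Assumption (A2) covers Gaussian, Laplace and logistic noise, and it allows bounded heteroskedasticity and misspecification.

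The typical effect of a single point is
$$\eta=\sigma_\varepsilon\sqrt{(\Sigma^{-1})_{pp}}\,/N.$$
We write $\ell=\log N$. Limits are as $N\to\infty$, and $P$, $k$ and the distribution may vary with $N$. Matrix norms are spectral unless marked otherwise, and subscript sets select rows and columns.

## 3 Approximations

### 3.1 Greedy One-Exact and re-ranking

**Greedy One-Exact.** Start with $G_0=\emptyset$. Obtain $G_{t+1}$ by adding to $G_t$ the point $n$ that maximizes $\Delta(G_t\cup\{n\})$. Return $G_k$.

**Scores.** Let $H=\mathbf X(\mathbf X^\top\mathbf X)^{-1}\mathbf X^\top$, with leverages $h_n=H_{nn}$ and $h=\max_nh_n$. Define
$$a_n=\frac{e_p^\top(\mathbf X^\top\mathbf X)^{-1}x_n}{\sqrt{1-h_n}},\qquad r_n=\frac{y_n-x_n^\top\hat\theta}{\sqrt{1-h_n}},\qquad A_{mn}=\frac{H_{mn}\,1[m\ne n]}{\sqrt{(1-h_m)(1-h_n)}}.$$
Thus $a_nr_n$ is the exact effect of dropping point $n$ alone, and $A$ records interactions. Let $W_T$ be the diagonal indicator matrix of $T$, and put
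$$u(T)=(I-AW_T)^{-1}a,\qquad v(T)=(I-AW_T)^{-1}r,$$
$$A^{(T)}=(I-AW_T)^{-1}A=A+A_{\cdot T}(I-A_{TT})^{-1}A_{T\cdot}.$$
The *score* of point $n$ at $T$ is $s_n(T)=u_n(T)v_n(T)$. We also write $\omega_n(T)=(u_n(T)^2+v_n(T)^2)/2$.

**Lemma 3.1.** *Let $T$ and $T'$ leave full-rank designs, and let $D=T\triangle T'$. Put $\sigma_n=1$ for $n\notin T$ and $\sigma_n=-1$ for $n\in T$, and let $S=\operatorname{diag}(\sigma_n)_{n\in D}$. Then*
$$u(T')-u(T)=A^{(T')}_{\cdot D}\,S\,u(T)_D,\quad\text{and likewise for }v,\tag{1}$$
$$\Delta(T')-\Delta(T)=u(T)_D^\top\big(S-A^{(T)}_{DD}\big)^{-1}v(T)_D.\tag{2}$$
*If weights $d_n\in(0,1]$ satisfy $\big\|\big(A^{(T)}_{mn}/\sqrt{d_md_n}\big)_{m,n\in D}\big\|\le1/2$, then*
$$\Big|\Delta(T')-\Delta(T)-\sum_{n\in D}\sigma_ns_n(T)\Big|\le\sum_{n\in D}d_n\,\omega_n(T).\tag{3}$$

By (2), Greedy One-Exact picks the point outside $G_t$ that maximizes $s_n(G_t)/(1-A^{(G_t)}_{nn})$.

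**Re-ranking.** Let $\hat T$ consist of the $k$ points with the largest scores $s_n(G_k)$. All $N$ points compete, so this step can undo an earlier greedy choice.

### 3.2 A certificate

We now compute an upper bound $U$ on $\Delta^*$. The idea is to apply (3) at $\hat T$, with small weights on the points that are cheap to move in or out of $\hat T$. We first rescale $y$ and the $p$th covariate so that $\|a\|=\|r\|=\sqrt N$, and we undo this rescaling at the end. (If $r=0$, then $\Delta^*=0$.) Scores and signs below are evaluated at $\hat T$.

**Step 1: bound the leverage of groups.** Let $g_n=(\mathbf X^\top\mathbf X)^{-1/2}x_n$. Let $K$ be the $NP\times NP$ matrix whose $(i,j)$ block is $1[i\ne j]\,g_jg_j^\top g_ig_i^\top$. Put $\Pi=(I_N-\mathbf 1\mathbf 1^\top/N)\otimes I_P$ and $\kappa=\|\Pi K\Pi\|$, and let
$$\bar\lambda=2\alpha+h+\sqrt{2\alpha h+2k\kappa}.$$
If $\bar\lambda>1/4$, return $U=\infty$.

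**Step 2: choose weights.** Rank the points by decreasing score. Let $j_n=k+1-\operatorname{rank}(n)$ for the top $k$ points, and $j_n=\operatorname{rank}(n)-k$ for the rest. Put $w_n=\min(j_n,k)/k$. For each triple $(\gamma,\rho,\bar\rho)$ of powers of two in $[N^{-2},1]$ with $\rho\le\bar\rho$, define
$$d_n=\min\{\bar\rho,\ \max(\rho,\ \gamma w_n/\omega_n)\},\qquad M_{mn}=A^{(\hat T)}_{mn}/\sqrt{d_md_n}.$$
Let $F=\{n:d_n=\bar\rho\}$ and $E=[N]\setminus F$.

**Step 3: test the weights.** For $1\le q\le2k$, say that the triple *passes at distance $q$* if
$$\|M_{EE}\|+\min\Big\{\|M_{EF}\|,\ \sqrt q\,\max_{n\in F}\|M_{En}\|\Big\}+2\bar\lambda/\bar\rho\le\tfrac12.\tag{4}$$

**Step 4: combine.** Let $U_q$ be the minimum, over triples that pass at distance $q$, of
$$\max_{|T|\le k,\ |T\triangle\hat T|=q}\ \sum_{n\in T\triangle\hat T}(\sigma_ns_n+d_n\omega_n).$$
Take $U_q=\infty$ if no triple passes. The inner maximum is found by sorting, once for each possible number of added points. Return $U=\Delta(\hat T)+\max(0,U_1,\dots,U_{2k})$.

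**Proposition 3.2.** *For every data set, $\Delta^*\le U$.*

See Appendix B for the proofs of Lemma 3.1 and Proposition 3.2.

## 4 Guarantees

There is an absolute constant $C$ for which the following two theorems hold. Both assume
$$\alpha\le\ell^{-C},\qquad P\le N\ell^{-C}.\tag{5}$$

**Theorem 4.1 (accuracy of greedy search).** *Assume (A1), (A2) and (5). With probability tending to one,*
$$|G_k\setminus T^*|\le\ell^{C}\alpha^2P\qquad\text{and}\qquad\Delta^*-\Delta(\hat T)\le\eta\,\ell^{C}\alpha^3P^2/N.$$
*In particular, if $\alpha^2P<\ell^{-C}$, then Greedy One-Exact returns the Most Influential Set.*

**Theorem 4.2 (certification to within one point).** *Assume (A1)–(A3), (5) and $\alpha P\le\sqrt N\,\ell^{-C}$. With probability tending to one,*
$$0\le U-\Delta(\hat T)\le\eta\,\ell^{C}\alpha^3P^2/N=o(\eta),$$
*while one further greedy step from $\hat T$ increases $\Delta$ by at least $\eta/64$. If $\alpha^2P<\ell^{-C}$, then $U=\Delta(G_k)=\Delta^*$ with probability tending to one.*

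Theorem 4.2 gives the analyst a definite answer. If $U\le\hat\theta_p$, then no $k$ points make the coefficient negative. Otherwise, $\hat T$ and one more point do.

**Intuition.** Measure effects in units of $\eta$. We show that the $m$th closest score to the cutoff between $T^*$ and its complement lies at least about $m/k$ from that cutoff. Changing the status of $m$ points moves the other scores by about $\sqrt{m^2+mP}/N$, on average. The first quantity dominates once $m\gg\alpha^2P$. So only about $\alpha^2P$ points are in doubt, and together they are worth about $(\alpha^2P)^2/k$.

See Appendix C for the proofs.

## 5 Failure modes

We next show that the condition on $\alpha P$ in Theorem 4.2 reflects a barrier for every efficient method. As in Huang et al. (2024), a method *fails with re-run* if some small subset changes the sign but the subset it proposes does not.

**Setup.** Let $d=P-1$ and $\bar\alpha=\alpha/2$. In the *planted sparse vector problem*, we observe $N$ vectors $z_n\in\mathbb R^d$. Under the null, they are independent standard Gaussians. Under the alternative, we draw a uniform unit vector $v$, and each $z_n$ is standard Gaussian orthogonally to $v$. Independently for each $n$, the component along $v$ is $\mathcal N(0,d^{-2})$ with probability $1-\bar\alpha$ (the *majority*) and $\mathcal N(0,\nu)$ otherwise (the *minority*). Here $\nu$ is chosen so that the overall variance is one.

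We turn such vectors into a regression with a confounder. Draw independent standard normals $c_n,\xi_n,\varepsilon_n$, and set
$$x_n=(c_n+\xi_n,\ z_n+c_ne_1),\qquad y_n=-x_{n1}+6c_n+\varepsilon_n.\tag{6}$$
The effect of interest is the first coefficient. Let $Q_0$ and $Q_1$ be the laws of the data under the null and the alternative. Then $Q_0$ is a Gaussian linear model satisfying (A1)–(A3). Given $v$, the data under $Q_1$ are i.i.d. from a mixture of two nondegenerate Gaussians.

**Theorem 5.1.** *There is a constant $\alpha_0>0$ such that the following hold when $P=o(N)$, $\alpha\le\alpha_0$ and $\alpha P\ge\sqrt N$.*

1. *Under $Q_0$, with probability tending to one, $\hat\theta_{-T,1}>1/2$ for all $|T|\le\alpha_0N$.*
2. *Under $Q_1$, $\hat\theta_1\to1$ in probability. The minority has at most $k$ points with probability tending to one, and the estimate without it tends to $-1$ in probability.*
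3. *If $32D\sqrt N\le\alpha P$, every polynomial $f$ of degree at most $D$ in the data satisfies*
$$|\mathbb E_{Q_1}f-\mathbb E_{Q_0}f|\le40\,\frac{D\sqrt N}{\alpha P}\sqrt{\operatorname{Var}_{Q_0}f}.$$

See Appendix D for the proof. Part 3 is the usual low-degree evidence for the following hypothesis (cf. Mao and Wein, 2021).

**Hypothesis 5.2.** *Fix $\delta>0$. If $d=o(N)$ and $\bar\alpha d\ge N^{1/2+\delta}$, every polynomial-time test for the planted sparse vector problem has vanishing advantage over guessing.*

**Corollary 5.3.** *Assume Hypothesis 5.2, and let $P=o(N)$, $\alpha\le\alpha_0$ and $\alpha P\ge N^{1/2+\delta}$ for a fixed $\delta>0$. Under $Q_1$, every polynomial-time method fails with re-run with probability tending to one, even if it may drop $\alpha_0N$ points. Under $Q_0$, no polynomial-time upper bound on $\Delta^*$ that is valid for all data certifies the sign, except with vanishing probability.*

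*Proof.* Apply (6) to the input vectors. Given a search method, declare the alternative if the proposed set changes the sign. By part 1, this test rarely fires under the null. So by the hypothesis, it rarely fires under the alternative. Given an upper bound, declare the null if it certifies the sign, and argue in the same way with part 2. ∎

**Discussion.** This example combines two failure modes of Huang et al. (2024), Simpson's paradox and poor conditioning, and hides them along an unknown direction. The corollary applies in particular to Greedy One-Exact. By Theorem 4.1, greedy search remains accurate under $Q_0$ whenever (5) holds. But the analyst can no longer verify that she is facing $Q_0$ rather than $Q_1$.

## 6 Runtime

The search costs $O(k)$ OLS fits. The certificate needs one norm of an $NP\times NP$ matrix, $O(\ell^3)$ norms of matrices of size at most $N\times N$, and sorting. Dense linear algebra therefore takes $\tilde O(N^3P^3)$ operations. Multiplying a vector by $K$ costs only $O(N^2P)$ and does not require forming $K$, so an implementation would use iterative methods.

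## 7 Discussion

In the present work, we give a theoretical basis for recommending Greedy One-Exact. On light-tailed data, it recovers the Most Influential Set exactly over a wide range of dimensions. We suggest following it with the re-ranking step and, where affordable, the certificate. The certificate can be uninformative, but it is never wrong.

Our results have limits. The accuracy guarantees are asymptotic, with unoptimized logarithmic factors, and they require $\alpha$ to vanish slowly. They exclude heavy tails, rare indicator variables and discrete responses. Corollary 5.3 is conditional, and low-degree predictions are known to fail for some related subspace problems (Jia and Vijayaraghavan, 2026). We have run no experiments. It remains to treat generalized linear models, conclusions based on significance, and fixed $\alpha$.

## Appendix A. Related works

**Search and certification.** Hu et al. (2024) show that recomputing scores can help in particular low-dimensional configurations. Konrad and Kuschnig (2026) solve the problem exactly when the objective is a ratio of sums, as it is when the controls are partialled out once and then held fixed. Here the controls are refit. Moitra and Rohatgi (2023) give guarantees in time exponential in $P$, and Freund and Hopkins (2023) give mathematical programs and a spectral bound. Azar et al. (2025) prove that OLS is robust on subgaussian data, but they do not give a method for finding the optimum.

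**Sources of our techniques.** Bounding the error of an additive approximation by a computable norm follows Rubinstein and Hopkins (2025). We expand around a candidate optimum with point-dependent weights, in the spirit of optimality conditions for binary quadratic programs (Beck and Teboulle, 2000). Lemma C.3 is a relative of the isolation lemma (Mulmuley et al., 1987; Beier and Vöcking, 2006). The dyadic decomposition in Appendix C.3 is the Rademacher–Menshov device.

Step 1 of the certificate bounds a sparse singular value. Diakonikolas et al. (2024) located the threshold for that task, with an $(NP)^{O(1/\epsilon)}$-time algorithm for $N\gg\alpha^2P^{2+\epsilon}$. We use it only as a tool and prove the version we need, by a matrix reshaping of the kind used by Hopkins et al. (2016).

The low-degree calculation follows Mao and Wein (2021). Adil et al. (2026) prove a related bound for robust estimation. Rubinstein and Hopkins (2025) observed that a nearly sparse control can be perturbed to make a regression brittle.

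## Appendix B. Approximation supplementals

**Proof of Lemma 3.1.** Write $W=W_T$ and $W'=W_{T'}$. The standard group deletion formula (Belsley et al., 1980) reads
$$\Delta(T)=a_T^\top(I-A_{TT})^{-1}r_T=a^\top W(I-AW)^{-1}r.$$
Equation (1) is the resolvent identity. Next,
$$W'(I-AW')^{-1}-W(I-AW)^{-1}=(I-WA)^{-1}(W'-W)(I-AW')^{-1}.$$
Hence $\Delta(T')-\Delta(T)=u(T)_D^\top Sv(T')_D$. Exchanging $T$ and $T'$ in (1) gives $v(T')_D=v(T)_D+A^{(T)}_{DD}Sv(T')_D$. This system is nonsingular, because $\det(I-AW')=\det(I-AW)\det(I-A^{(T)}_{DD}S)$. Solving it gives (2).

For (3), write $A^{(T)}_{DD}=RMR$ with $R=\operatorname{diag}(\sqrt{d_n})$. Then
$$(S-RMR)^{-1}-S=SR\Big[\sum_{j\ge0}M(RSRM)^j\Big]RS.$$
The bracket has norm at most one. So the error is at most $\|Ru_D\|\|Rv_D\|\le\sum_Dd_n\omega_n$. ∎

**Proof of Proposition 3.2.** We first show that $\|H_{BB}\|\le\bar\lambda$ for $|B|\le2k$. We may take $|B|=2k$. Let $(\lambda,\xi)$ be the top eigenpair of $\sum_Bg_ng_n^\top$, and put $b=\mathbf 1_B-2\alpha\mathbf 1$. Then $b\perp\mathbf 1$, $\|b\|^2\le2k$ and $\sum_nb_ng_ng_n^\top\xi=(\lambda-2\alpha)\xi$. Taking squared norms, with $t=\lambda-2\alpha$, gives
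$$t^2=\sum_nb_n^2h_n(g_n^\top\xi)^2+(b\otimes\xi)^\top K(b\otimes\xi)\le h\big[(1-2\alpha)^2\lambda+4\alpha^2(1-\lambda)\big]+2k\kappa.$$
If $t>0$, the bracket is at most $t+2\alpha$. Therefore $t\le h+\sqrt{2\alpha h+2k\kappa}$, as claimed.

Now suppose $\bar\lambda\le1/4$. Every deletion of at most $2k$ points then leaves a full-rank design. Both $H_{BB}$ and its diagonal lie between $0$ and $\bar\lambda I$, so $\|A_{BB}\|\le\lambda':=\bar\lambda/(1-h)\le1/3$.

Let $|T|\le k$ and $D=T\triangle\hat T$, with $|D|=q$. Since $|D\cup\hat T|\le2k$, we get $\|A^{(\hat T)}_{DD}\|\le\lambda'+\lambda'^2/(1-\lambda')\le2\bar\lambda$. Split $M_{DD}$ according to $E$ and $F$. The three terms of (4) bound its $EE$ part, its off-diagonal part and its $FF$ part. So (3) applies to every passing triple, and $\Delta(T)-\Delta(\hat T)\le U_q$. ∎

## Appendix C. Guarantee supplementals

**Conventions.** We write $x\lesssim y$, or $x=\tilde O(y)$, if $x\le\ell^cy$ for large $N$, where $c$ is an absolute constant not depending on $C$. This absorbs constants depending on $L$. We write $x\ll y$ if $x\le\ell^{-c}y$, with $c$ as large as the argument requires. We choose $C$ last, so $\alpha\ll1$ and $P\ll N$. Put
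$$\beta=\alpha^2P,\qquad\text{so that}\qquad\beta/k=\alpha P/N.$$
A count that is $\lesssim\beta$ equals zero when $\beta\ll1$. This is how the exact statements arise.

Let $Z$ have rows $z_n$, let $J=Z^\top Z$, and let $J_{-D}$ omit the rows in $D$. We measure $\Delta$ in units of $\eta$. For a fixed unit vector $\bar e$, we then have
$$\sqrt{1-h_n}\,a_n=N\bar e^\top J^{-1}z_n,\qquad\sqrt{1-h_n}\,r_n=((I-H)\varepsilon)_n.$$

### C.1 Interactions are weak

We use Theorem 5.39 of Vershynin (2012). If an $n\times m$ matrix has independent rows with identity second moment that satisfy (A1), then its $m$ singular values lie within $C_L\sqrt m+t$ of $\sqrt n$, with probability at least $1-2e^{-c_Lt^2}$.

**Lemma C.1.** *With probability tending to one:*

1. *$h\lesssim P/N$ and $\|a\|_\infty+\|r\|_\infty\lesssim1$.*
2. *$\|A_{BD}\|^2\lesssim\big(|B||D|+(|B|+|D|)P\big)/N^2$ for all $B,D\subset[N]$.*
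3. *For some $c=c(L)>0$, at least $cN$ points have $a_n$ and $r_n$ of the same sign, both at least $1/4$ in magnitude.*

*Proof.* The cited theorem and a union bound give $\|J/N-I\|\lesssim\sqrt{P/N}$ and $\|Z_B\|^2\lesssim P+|B|$ for all $B$. Hence $J_{-D}\succeq NI/2$ for $|D|\le P$, and $h\lesssim P/N$.

For the rest of part 1, use $J^{-1}z_n=(1-h_n)J_{-n}^{-1}z_n$ and
$$((I-H)\varepsilon)_n=(1-h_n)\Big(\varepsilon_n-z_n^\top J_{-n}^{-1}\sum_{m\ne n}z_m\varepsilon_m\Big).$$
The vectors $NJ_{-n}^{-1}\bar e$ and $J_{-n}^{-1}\sum_{m\ne n}z_m\varepsilon_m$ have norm $\lesssim1$ and are independent of $z_n$. Now apply (A1) and (A2).

For part 2, first let $B$ and $D$ be disjoint, with $|B|\le|D|$. If $|D|>P$, use $\|H_{BD}\|\le2\|Z_B\|\|Z_D\|/N$. Otherwise put $Q=Z_BJ_{-D}^{-1}$, so that
$$H_{BD}=QZ_D^\top\big(I+Z_DJ_{-D}^{-1}Z_D^\top\big)^{-1}.$$
The matrix $Q$ has rank at most $|B|$ and is independent of $Z_D$. Apply the cited theorem to the projection of $Z_D$ onto the row space of $Q$, with $t$ a large multiple of $\sqrt{|D|\ell}$. A union bound gives, for all pairs,
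$$\|H_{BD}\|\lesssim\|Q\|\sqrt{|D|}\lesssim\sqrt{(P+|B|)|D|}/N.$$
For overlapping sets, note that $A$ has zero diagonal. So $A_{BD}$ is four times the average of its restrictions to $(B\cap I)\times(D\setminus I)$, over uniformly random $I\subset[N]$.

For part 3, the Paley–Zygmund inequality bounds $\Pr(|\bar e^\top z|\ge1/2)$ below. By (A2), $f_x$ is bounded below on $[-2,2]$. So a constant fraction of points have $|\bar e^\top z_n|\ge1/2$ and $|\varepsilon_n|\ge1$, with matching signs. Finally, $\|Z(NJ^{-1}-I)\bar e\|^2=o(N)$. Also $\|H\varepsilon\|^2\le2\|Z^\top\varepsilon\|^2/N=O_{\Pr}(P)=o(N)$, because $\mathbb E\,\varepsilon z=0$. ∎

**Lemma C.2.** *On the event of Lemma C.1, the following hold for all $|T|,|T'|\le2k$ and all $B,D$. Statements about $(u,a)$ also hold for $(v,r)$.*

- *(a) $\|A^{(T)}_{BD}\|^2\lesssim\big(|B||D|+(|B|+|D|+\beta)P\big)/N^2$, and $0\le A^{(T)}_{nn}\lesssim\beta/k$. In particular, $\|A^{(T)}_{DD}\|\le1/2$ for $|D|\le4k$.*
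- *(b) $\|u(T)_B\|^2\lesssim|B|+\beta$. For any $\zeta\gtrsim1$, only $\tilde O(\beta)$ points have $|u_n(T)-a_n|>\zeta$.*
- *(c) At least $cN/2$ points have $s_n(T)\ge1/64$.*
- *(d) If $|T\triangle T'|\lesssim\beta$, then*
$$\sum_{B}|s_n(T)-s_n(T')|\lesssim(|B|+\beta)\frac\beta k,\qquad\Big|\Delta(T')-\Delta(T)-\sum_{T'}s_n(T)+\sum_Ts_n(T)\Big|\lesssim\frac{\beta^2}k.$$

*Proof.* Lemma C.1 gives $\|A_{TT}\|\le1/2$ and $\|A_{BT}\|^2\lesssim(|B|(k+P)/N+\alpha P)/N$. Substituting into the definition of $A^{(T)}$ gives (a).

Next, $u(T)-a=A_{\cdot T}u(T)_T$ and $\|u(T)_T\|^2\le4\|a_T\|^2\lesssim k$. Hence $\|(u(T)-a)_B\|^2\lesssim\alpha|B|+\beta$, which implies (b). Part (c) follows from (b) with $\zeta=1/8$ and Lemma C.1.

For (d), equation (1), parts (a) and (b), and $\beta\le P$ give
$$\|(u(T')-u(T))_B\|\lesssim\sqrt{(|B|+\beta)P\beta}/N=\sqrt{|B|+\beta}\;\beta/k.$$
The first bound follows by Cauchy–Schwarz. The second is (3), with constant weights $\tilde O(\beta/k)$. ∎

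By (a), (c) and (2), one more greedy step from any set of size at most $k$ gains at least $1/64$. In particular, $|T^*|=k$.

### C.2 Few points are nearly tied

Given $Z$, we have $\Delta(T)=\sum_nc_n(T)\varepsilon_n$, where
$$c_n(T)=N\bar e^\top\big(J^{-1}-1[n\notin T]J_{-T}^{-1}\big)z_n.$$
So $V(\varepsilon)=\max_{|T|\le k}\Delta(T)$ is convex and piecewise linear. By the Woodbury identity, if $T$ keeps $n$ and $T'$ drops it, then
$$|c_n(T')-c_n(T)|=\sqrt{1-h_n}\,|u_n(T)|.\tag{7}$$

**Lemma C.3.** *With probability tending to one, every power of two $\delta\in[1/N,\ell^{-3}]$ satisfies*
$$\sum_n\big[V(\varepsilon+\delta e_n)+V(\varepsilon-\delta e_n)-2V(\varepsilon)\big]\lesssim k\delta^2.$$

*Proof.* Condition on a design that satisfies the conclusions of Lemma C.1 about $h$, $a$ and $A$. Fix all noise coordinates except the $n$th, and write $f=f_{x_n}$. Let $\pi_n$ be the second derivative of $V$ in that coordinate, which is a nonnegative measure. At $\varepsilon_n=t$, the $n$th summand equals $\int(\delta-|s-t|)_+\,\pi_n(ds)$.

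If $|t|\le\ell^2$ and $|s-t|\le\delta$, then (A2) gives $f(t)\le ef(s)$. So the expectation of the summand on the event $|\varepsilon_n|\le\ell^2$ is at most
$$e\delta^2\int f\,d\pi_n=e\delta^2\,\mathbb E[\partial_nV\cdot\psi_n],\qquad\psi_n=-(\log f)'(\varepsilon_n).$$
The equality is integration by parts, using that $\partial_nV$ is bounded.

Almost everywhere, $\nabla V=c(T^*)$. Therefore $\sum_n\psi_n\partial_nV$ is the effect of dropping $T^*$ when the response vector is $\psi$. By the group deletion formula, this effect is $\lesssim k\|(I-H)\psi\|_\infty$.

Given the design, the $\psi_n$ are independent, centered and subexponential. The rows of $I-H$ have norm at most one. Hence $\mathbb E\|(I-H)\psi\|_\infty\lesssim1$. Apply Markov's inequality to each of the $O(\ell)$ values of $\delta$, and note that $\|\varepsilon\|_\infty\le\ell^2$ with probability tending to one. ∎

From now on we work on the events of Lemmas C.1 and C.3. Given a cutoff $\tau$, define the *margin* of $n$ at $T$ by
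$$\mu_n(T)=\begin{cases}s_n(T)-\tau,&n\in T,\\ \tau-s_n(T),&n\notin T.\end{cases}$$
We write $\mu_-=\max(-\mu,0)$ and $\mu_+=\max(\mu,0)$.

**Lemma C.4.** *There is a cutoff $1\lesssim\tau\lesssim1$ such that every $T$ with $|T|=k$ and $|T\triangle T^*|\lesssim\beta$ satisfies*
$$\min\big(k,\ \#\{n:\mu_n(T)\le t\}\big)\lesssim kt+\beta\quad\text{for all }t\ge0,\tag{8}$$
$$\sum_n\mu_n(T)_-\lesssim\beta^2/k+\Delta^*-\Delta(T).\tag{9}$$

*Proof.* We begin with $T=T^*$, and we omit it from the notation.

*Choosing the cutoff.* By (3) and Lemma C.2(a), there is $\varphi$ with $1/N\le\varphi\lesssim(\sqrt P+\alpha P)/N$ such that, for all $i\in T^*$ and $j\notin T^*$,
$$0\le\Delta^*-\Delta(T^*\cup\{j\}\setminus\{i\})\le(s_i+\varphi\omega_i)-(s_j-\varphi\omega_j).\tag{10}$$
Let $i_0$ minimize the first bracket and let $j_0$ maximize the second. Let $\tau$ be the midpoint of these two extreme values. Lemma C.2(b) and (c) give $1\lesssim\tau\lesssim1$.

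Every point satisfies $\mu_n+\varphi\omega_n\ge0$. Let $T_n$ be obtained from $T^*$ by swapping $n$ with $j_0$ if $n\in T^*$, and with $i_0$ otherwise. By (10) and the choice of the midpoint,
$$\Delta^*-\Delta(T_n)\le2(\mu_n+\varphi\omega_n).$$

*Counting small margins.* Bound (8) is trivial unless $t\ll1$. By Lemma C.2(b), we may discard $\tilde O(\beta)$ points so that, on the rest, $u_n(T^*)$ and $u_n(T^*\cup\{j_0\})$ are within $\zeta$ of $a_n$, and $v_n$ is within $\zeta$ of $r_n$. Here $\zeta$ is a sufficiently small negative power of $\ell$.

Consider a remaining point with $\mu_n\le t$. It has $\omega_n\lesssim1$, so $|\mu_n|\le\tau/2$ and $s_n\ge\tau/2$. Hence $|u_n(T^*)|\gtrsim1$, and so $|u_n(T^*\cup\{j_0\})|\gtrsim1$ as well. If $n\in T^*$, then (1) gives
$$u_n(T_n)=\big(1-A^{(T_n)}_{nn}\big)\,u_n(T^*\cup\{j_0\}).$$
Whether or not $n\in T^*$, equation (7) now shows that $|c_n(T_n)-c_n(T^*)|\ge\chi$, for a common $\chi\gtrsim1$.

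Bound $V$ below using $T_n$ at one of the points $\varepsilon\pm\delta e_n$, and using $T^*$ at the other. The $n$th summand in Lemma C.3 is then at least $\delta\chi-\tilde O(t+\varphi)$. This exceeds $\delta\chi/2$ for a suitable $\delta\lesssim t+\varphi$. All summands are nonnegative, so the number of such points is $\lesssim k(t+\varphi)$.

Including the discarded points, the count is $\lesssim kt+\sqrt\beta+\beta$. An integer that is $\lesssim\sqrt\beta$ is also $\lesssim\beta$. This proves (8).

If any margin is negative, then (8) forces $\beta\gtrsim1$, and so $\varphi\lesssim\beta/k$. Summing $(\mu_n)_-\le\varphi\omega_n$ over the $\tilde O(\beta)$ negative margins proves (9).

*Nearby sets.* Let $D=T\triangle T^*$. Take a set $B$ of at most $k$ points outside $D$ with $\mu_n(T)\le t$, and suppose $|B|\ge\beta$. By Lemma C.2(d), half of them have $\mu_n(T^*)\le t+\tilde O(\beta/k)$. So $|B|\lesssim kt+\beta$, which gives (8) at $T$.

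In particular, only $\tilde O(\beta)$ margins at $T$ are negative. Lemma C.2(d) then gives
$$\sum_n\mu_n(T)_-\le\sum_n\mu_n(T^*)_-+\sum_{D}\mu_n(T^*)_++\tilde O(\beta^2/k),$$
$$\sum_D\mu_n(T^*)\le\Delta^*-\Delta(T)+\tilde O(\beta^2/k).$$
Together with (9) at $T^*$, these prove (9) at $T$. ∎

### C.3 Proof of Theorem 4.1

Call a greedy pick outside $T^*$ a *mistake*. Let $b=|G_k\setminus T^*|$, and suppose for a contradiction that $b\ge1$ and $b\gg\beta$.

The number $m_t=|T^*\setminus G_t|$ decreases from $k$ to $b$. So there is a power of two $m$ such that the time interval $I=\{t<k:m\le m_t<2m\}$ contains $\gtrsim b$ mistakes. We have $b<2m$ and $m\le k$. Moreover $|I|\le3m$, and $|G_t\triangle T^*|\le4m$ for $t\in I$.

*Every pick during $I$ has a high score.* Fix $t\in I$, and let $E=T^*\setminus G_t$. By (8), more than $m/2$ points of $E$ have $s_n(T^*)\ge\tau+\delta$, for some $\delta\gtrsim m/k$. By (1), Lemma C.2 and Cauchy–Schwarz,
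$$\sum_E|s_n(G_t)-s_n(T^*)|\lesssim\frac{m\sqrt{m^2+mP}}N=\frac{m^2}k\sqrt{\alpha^2+\beta/m}\ll m\delta.$$
So some available point has $s_n(G_t)\ge\tau+\delta/2$. Greedy search maximizes $s_n(G_t)/(1-A^{(G_t)}_{nn})$, and $0\le A^{(G_t)}_{nn}\lesssim\beta/k\ll\delta$. Hence its pick has score at least $\tau+\delta/4$.

By (8), all but $\tilde O(\beta)$ mistakes have $s_n(T^*)\le\tau$. So there is a nonempty set $B$ of mistakes, made at times $t_n\in I$, with $|B|\gtrsim b$ and
$$s_n(G_{t_n})-s_n(T^*)\gtrsim m/k\qquad\text{for all }n\in B.\tag{11}$$

*Few scores can move that far.* We claim that
$$\sum_{n\in B}\big(u_n(G_{t_n})-u_n(T^*)\big)^2\lesssim\frac{m^2(|B|+P)}{N^2},\tag{12}$$
and likewise for $v$. By Lemma C.2(a), we have $\|A^{(T)}_{BD}\|^2\lesssim m(|B|+P)/N^2$ whenever $|D|\le4m$. Let $t_0=\min I$. By (1) and Lemma C.2(b), the change from $T^*$ to $G_{t_0}$ obeys (12).

For the remaining change, split each $[t_0,t_n)$ into dyadic intervals measured from $t_0$, using at most one of each length. There are $O(\ell)$ lengths, so it suffices to treat one. Let $[t,t')$ range over the intervals of that length, and put $D_t=G_{t'}\setminus G_t$. Each $n\in B$ uses at most one of them. By (1), the squared increments sum to
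$$\lesssim\frac{m(|B|+P)}{N^2}\sum_t\|u(G_t)_{D_t}\|^2.$$

To bound the last sum, put $\Phi(T)=a_T^\top(I-A_{TT})^{-1}a_T$. Apply (2) with $r$ replaced by $a$. For $D$ disjoint from $T$, with both of size at most $k$, it gives
$$\tfrac23\|u(T)_D\|^2\le\Phi(T\cup D)-\Phi(T)\le2\|u(T)_D\|^2.$$
The increments of $\Phi$ telescope. So the sum is at most $3\|u(G_{t_0})_D\|^2\lesssim m$, where $D$ is the set of all picks made during $I$. This proves (12).

The right side of (12) is at most $\alpha^2|B|+\beta\lesssim|B|$. Also, $u(T^*)_B$ and $v(T^*)_B$ have squared norms $\lesssim|B|$. Summing (11) and applying Cauchy–Schwarz gives
$$|B|\,m/k\lesssim\sqrt{|B|}\cdot m\sqrt{|B|+P}/N.$$
That is, $|B|\lesssim\alpha^2|B|+\beta$. This contradicts $|B|\gtrsim b\gg\beta$. Therefore $|G_k\setminus T^*|\lesssim\beta$.

*Re-ranking.* Each point added by re-ranking scores at least as high at $G_k$ as each point removed. So either all added points or all removed points have $\mu_n(G_k)\le0$. By (8), $|\hat T\triangle G_k|\lesssim\beta$.

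Apply Lemma C.2(d) at $G_k$, first with $T'=T^*$ and then with $T'=\hat T$. Since $\hat T$ maximizes the sum of scores over sets of size $k$,
$$\Delta^*-\Delta(\hat T)\lesssim\beta^2/k=\alpha^3P^2/N.\qquad∎$$

### C.4 The leverage bound is small

**Lemma C.5.** *Under (A1), (A3) and (5), with probability tending to one,*
$$\bar\lambda\lesssim\sqrt\alpha+P/N+(\alpha P/\sqrt N)^{1/2}.$$

*Proof.* It suffices to show that $N^2\kappa\lesssim N+P\sqrt N$. We use the matrix Rosenthal inequality (Chen et al., 2012, Theorem A.1). For independent positive semidefinite $m\times m$ matrices $B_i$, it gives
$$\mathbb E\Big\|\sum B_i\Big\|\le2\Big\|\sum\mathbb EB_i\Big\|+O(\log2m)\,\mathbb E\max_i\|B_i\|.$$

Put $Y_n=z_nz_n^\top-I$, and let $K_Y$ have blocks $1[i\ne j]Y_jY_i$. Let $\Gamma$ be the norm of the Gram matrix $(\operatorname{tr}Y_iY_j)_{i,j}$. Rosenthal's inequality and (A3) give $\mathbb E\Gamma\lesssim N+P^2$.

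By averaging over random partitions, as in Lemma C.1, it suffices to bound the part of $K_Y$ with block rows in a fixed set $I$ and block columns outside $I$. Given $(z_j)_{j\notin I}$, the block rows $R_i=(Y_jY_i)_{j\notin I}$ are independent.

For a vector $\xi=(\xi_j)$, coordinate $m$ of $R_i\xi$ equals $\operatorname{tr}(Y_iM_m)$, where $M_m=\sum_j\xi_je_m^\top Y_j$. By (A3),
$$\mathbb E_{z_i}\|R_i\xi\|^2\le L\sum_m\|M_m\|_F^2=L\sum_{j,j'}\xi_j^\top\xi_{j'}\operatorname{tr}(Y_jY_{j'})\le L\Gamma\|\xi\|^2.$$
Also, $Y_i^2\preceq\|z_i\|^2z_iz_i^\top+I$ and $Y_jz_i=(z_j^\top z_i)z_j-z_i$. Hence
$$\|R_i\|^2=\Big\|\sum_jY_jY_i^2Y_j\Big\|\le2\|z_i\|^2\Big(\max_{j\ne i}(z_i^\top z_j)^2\|Z\|^2+N\|z_i\|^2\Big)+\max_j\|z_j\|^2\|Z\|^2+N.$$
By (A1), the bounds $\max\|z_i\|^2\lesssim P$, $\max_{i\ne j}(z_i^\top z_j)^2\lesssim P$ and $\|Z\|^2\lesssim N$ hold in every fixed moment. So $\mathbb E\max_i\|R_i\|^2\lesssim NP^2$. Applying Rosenthal's inequality to $\sum R_i^\top R_i$, and then Markov's inequality, gives $\|K_Y\|\lesssim N+P\sqrt N$ with probability tending to one.

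It remains to pass from $K_Y$ to $K$. For an $N\times N$ array $O$, let $K[O]$ have blocks $1[i\ne j]O_{ij}z_jz_i^\top$. Cauchy–Schwarz gives $\|K[O]\|\le\|Z\|^2\max_{i\ne j}|O_{ij}|$. With $\hat\Sigma=J/N$, we have
$$N^2\kappa\le\|\hat\Sigma^{-1}\|\,\big\|\Pi K[Z\hat\Sigma^{-1}Z^\top]\Pi\big\|.$$

The off-diagonal blocks of $K[ZZ^\top]$ are $Y_jY_i+Y_i+Y_j+I$. The full block array $(Y_i+Y_j+I)_{i,j}$ vanishes when multiplied by $\Pi$ on both sides. So $\|\Pi K[ZZ^\top]\Pi\|\le\|K_Y\|+\tilde O(P)$.

Finally, for $i\ne j$, the Sherman–Morrison formula gives
$$z_i^\top(\hat\Sigma^{-1}-I)z_j=(1-h_j)\,z_i^\top(NJ_{-j}^{-1}-I)z_j-h_j\,z_i^\top z_j.$$
The vector $(NJ_{-j}^{-1}-I)z_i$ is independent of $z_j$ and has norm $\lesssim P/\sqrt N$. So both terms are $\lesssim P/\sqrt N$. Replacing $I$ by $\hat\Sigma^{-1}$ therefore changes the norm by $\lesssim P\sqrt N$. ∎

### C.5 Proof of Theorem 4.2

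By Lemma C.1, the rescaling in Section 3.2 changes $a$ and $r$ only by logarithmic factors, so the estimates above still apply. By Lemma C.5, $\bar\lambda\ll1$. By Theorem 4.1 and its proof, (8) holds at $\hat T$, and $\sum_n(\mu_n)_-\lesssim\beta^2/k$. All scores and margins below are evaluated at $\hat T$.

*Choice of parameters.* By (8), the number of scores above $\tau$ is $k\pm\tilde O(\beta)$. So at least $j_n-\tilde O(\beta)$ scores lie between $\tau$ and $s_n$, inclusive. Applying (8) again gives $w_n\lesssim|\mu_n|+\beta/k$. Fix $\gamma\gtrsim1$ with
$$4\gamma w_n\le|\mu_n|+\beta/k\qquad\text{for all }n.$$
By Lemma C.2(b), there is $1\le\Omega\les-sim1$ such that only $\tilde O(\beta)$ points have $\omega_n>\Omega$. Fix $\bar\rho\gtrsim1$ with $\bar\rho\le\gamma/(2\Omega)$. We will use two values of $\rho$, both in $[\beta/k,\bar\rho)$.

*The test passes.* Split $E$ into $O(\ell)$ classes $E_t=\{n\in E:t\le d_n<2t\}$, with $t\ge\rho$ dyadic. If $n\in E_t$ and $\omega_n\le\Omega$, then $w_n<1$ and $j_n\le2kt\Omega/\gamma$. Hence $|E_t|\lesssim kt+\beta\lesssim kt$.

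For nonempty classes with $t\le t'$, and for $n\in F$, Lemma C.2(a) gives
$$\|M_{E_tE_{t'}}\|^2\lesssim\alpha^2+\frac{\beta}{k\rho},\qquad\|M_{E_tF}\|^2\lesssim\alpha+\frac P{N\rho},\qquad\|M_{E_tn}\|^2\lesssim\frac{\alpha P}N.$$
The hidden factors do not depend on $\rho$. Sum these bounds over the classes. We can then choose the two values of $\rho$ as follows.

- Some $\rho_1\lesssim P/N$ passes (4) at every distance, using $\|M_{EF}\|$.
- Some $\rho_2\lesssim\beta/k$ passes (4) at every distance $q\lesssim\alpha P$, using the column norms. Here we need $q\alpha P/N\lesssim\alpha^2P^2/N\ll1$.

*The bound is tight.* Let $|T|\le k$ and $D=T\triangle\hat T$, with $|D|=q$. Since $\tau\ge0$ and $\sum_D\sigma_n=|T|-k\le0$,
$$\sum_D(\sigma_ns_n+d_n\omega_n)\le\sum_D(d_n\omega_n-\mu_n)\le\sum_D\Big(\rho\omega_n+\frac\beta k-3\gamma w_n\Big)+2\sum_n(\mu_n)_-.$$
The second inequality uses $d_n\omega_n\le\rho\omega_n+\gamma w_n$ and the choice of $\gamma$.

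We have $\sum_D\omega_n\lesssim q+\beta$. Each value of $j_n$ occurs at most twice, so $\sum_Dw_n\ge q^2/(4k)$. Thus, whenever $\rho$ passes at distance $q$,
$$U_q\le\tilde O\big(\rho(q+\beta)\big)-\frac{3\gamma q^2}{4k}.$$
The right side is always $\lesssim k\rho^2$, and it is negative when $q\gg k\rho$.

Using $\rho_1$, we get $U_q<0$ for all $q\gg\alpha P$. Using $\rho_2$, we get $U_q\lesssim\beta^2/k$ for the remaining $q$. Hence $U-\Delta(\hat T)\lesssim\alpha^3P^2/N$.

If $\beta\ll1$, then every $q\ge1$ satisfies $q\gg k\rho_2$. So all $U_q$ are negative, and $U=\Delta(\hat T)$. In that case, also $\hat T=G_k=T^*$. The gain from one further greedy step was established after Lemma C.2. ∎

## Appendix D. Failure modes supplementals

**Proof of Theorem 5.1.** Suppose first that $z\sim\mathcal N(0,\Xi)$, and put $\Lambda=e_1^\top\Xi^{-1}e_1$. The conditional mean of $c$ given $x$ has coefficient $1/(2+\Lambda)$ on $x_1$. So the first population regression coefficient is
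$$-1+\frac6{2+\Lambda}.\tag{13}$$
For $\Xi=I$, it equals $1$.

The observed vector is a fixed linear image of the latent vector $(c,\xi,\varepsilon,z)$. The map has full row rank, with singular values bounded above and below by absolute constants. So if the empirical second moment of the latent vector is within a small $\delta$ of $I$, the first OLS coefficient is $1+O(\delta)$.

*Part 1.* Apply the singular value bound of Appendix C.1 with a union bound over $|T|\le\alpha_0N$. The retained latent vectors have second moment within $O(\alpha_0\log(1/\alpha_0))+o(1)$ of $I$, uniformly in $T$. Choose $\alpha_0$ small.

*Part 2.* Condition on $v$ and rotate it to a coordinate axis. The latent data matrix then consists of $d+2$ standard Gaussian columns and one independent column $s$. We have $\mathbb E\|s\|^2/N=1$, and $\|s\|^2/N$ has variance $O(1/(\alpha N))\to0$. The inner products of $s$ with the other columns form a vector of norm $O_{\Pr}(\sqrt{dN})=o(N)$. So the empirical second moment tends to $I$, and $\hat\theta_1\to1$.

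The size of the minority is binomial with mean $k/2\to\infty$. The majority is Gaussian with $\Lambda=1+(d^2-1)v_1^2$, which tends to infinity in probability. So (13) tends to $-1$. On the majority, the residual variance is at most $37$, and the variance of $x_1$ given the controls is at least $1$. The OLS error in the first coefficient is therefore $O_{\Pr}(N^{-1/2})$.

*Part 3.* The polynomial $f$ has degree at most $D$ in the latent variables. Expand it in orthonormal Hermite polynomials, and apply Cauchy–Schwarz. This bounds the squared ratio $(\mathbb E_{Q_1}f-\mathbb E_{Q_0}f)^2/\operatorname{Var}_{Q_0}f$ by
$$\sum_{1\le m_1+\dots+m_N\le D}\mathbb E(v^\top v')^{m_1+\dots+m_N}\prod_n\hat h_{m_n}^2.$$
Here $v'$ is an independent copy of $v$, and $\hat h_m$ is the mean of the $m$th normalized Hermite polynomial of the component along $v$.

The odd coefficients vanish, and $\hat h_2=0$. For $j\ge2$, since $1\le\nu\le1/\bar\alpha$,
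$$|\hat h_{2j}|\le\big|(1-\bar\alpha)(d^{-2}-1)^j+\bar\alpha(\nu-1)^j\big|\le2\bar\alpha^{1-j}.$$

Consider the terms with total degree $2t$ and with $s$ nonzero entries $m_n$, so that $1\le s\le t/2$. There are at most $2^tN^s/s!$ of them. Each product is at most $4^s\bar\alpha^{2s-2t}$, and $\mathbb E(v^\top v')^{2t}\le(D/d)^t$. Since $4N\bar\alpha^2\ge1$, summing over $s$ and $t$ gives at most
$$e\sum_{t\ge2}\Big(\frac{4D\sqrt N}{\bar\alpha d}\Big)^t.$$
The ratio in this series is at most $16D\sqrt N/(\alpha P)\le1/2$. Summing the series and taking a square root proves part 3. ∎
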